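\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\ccG{\mathscr{G}}
\def\ccK{\mathscr{K}}
\def\s{\sigma}
\def\wh{\widehat}
\def\red{\mathrel{\searrow\!\!^{s}}}
\def\dexp{\mathrel{{}^{d}\!\!\nearrow}}
\def\Cyl{\operatorname{Cyl}}

\begin{document}

\title{Simple-homotopy equivalences of flag complexes\\ in terms of dominated vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Boulet, Fieux and Jouve, adding and deleting s-dismantlable vertices in graphs generates the simple-homotopy equivalence of their flag complexes. We prove a one-sided version, valid for each map: a graph morphism $H\to G$ induces a simple-homotopy equivalence if, and only if, it is obtained by adding \emph{dominated} vertices to $G$ and then deleting s-dismantlable vertices until $H$ remains (Theorem \ref{main}). When $H$ is a point, this answers a question of Fieux and Jouve. We also determine the size of the cliques which this process requires. If $G$ and $H$ have clique numbers at most $a$ and $b$, the optimal bound is $\max(a,2)+b$ for $b\geq 3$, and $a+1$ for $b\leq 2$, $a\geq 4$ (Theorem \ref{optimal}). Only the pairs $(a,b)=(3,1)$ and $(3,2)$ are left undecided, and the first one is equivalent to the stable Andrews--Curtis conjecture.
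\end{abstract}

\section*{Introduction}

The cliques of a finite graph $G$ are the simplices of a flag complex $\Delta(G)$, and several classical ways of deforming this complex can be read on the graph. The most rigid one is the deletion or addition of a \emph{dominated} vertex, whose open neighborhood is a cone. It generates the strong homotopy type (\cite{bm12}). Boulet, Fieux and Jouve consider the larger class of \emph{s-dismantlable} vertices, whose open neighborhood is a dismantlable graph. Their main result (\cite[Theorem 2.10 and Lemma 1.4]{bfj}) says that $\Delta(G)$ and $\Delta(H)$ are simple-homotopy equivalent exactly when some graph $W$ can be reduced both to $G$ and to $H$ by deleting such vertices.

Later work has shown that \emph{larger} sets of moves give the same equivalence relation. Fieux and Jouve (\cite{fj}) prove this for $k$-dismantlable vertices, and Dochtermann and Matsushita (\cite{dm}) for the transformations of Ivashchenko, which settles the question left open in \cite{bfj}. Deletions alone do not suffice, and the smallest examples are studied in \cite{defh,efhh}. We are interested in a \emph{smaller} set of moves, where only dominated vertices may be added. Fieux and Jouve (\cite[\S 4]{fj}) ask whether every graph with a contractible flag complex can be brought to a point in this way, and they verify it for triangulations of the dunce hat and of Bing's house. We answer this question, with an arbitrary graph in place of the point and with optimal control of the clique number of $W$.

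The closest topological results are due to Dierker (\cite{dierker}), Lickorish (\cite{lickorish}), and Adiprasito and Benedetti (\cite{ab}). The last two authors prove that if $K$ is contractible, then the cell complex $K\times[0,1]^q$ is collapsible for some $q$. The case of a point, without any bound on the cliques, can also be deduced from their theorem by means of our Lemmas \ref{subdiv} and \ref{cells}. We take from this circle of ideas the replacement of expansions by prisms.

In Section \ref{sec1}, we attach a morphism $f:H\to G$ to each one-sided sequence of moves from $G$ to $H$, and we construct a mapping cylinder with small cliques.

In Section \ref{sec2}, we prove that the morphisms obtained in this way are exactly the simple-homotopy equivalences, and we bound the clique number of $W$.

In Section \ref{sec3}, we show that, if this bound is given up, $W$ can be taken to be an explicit strong product. For instance, $\Delta(G)$ is contractible exactly when some blow-up $G\boxtimes K_q$ can be reduced to a tree by deleting dominated edges.

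In Section \ref{sec4}, we prove the matching lower bounds. They show that the clique numbers of $G$ and $H$ must in general be added, whereas only the larger dimension matters in the theorem of Wall on formal deformations (\cite{wall}).

Section \ref{sec5} relates the two cases which we do not settle to the Andrews--Curtis conjecture.

\medskip
\noindent{\bf Definitions, notations}
\medskip

We denote by $\ccG$ the class of finite nonempty simple graphs and by $\ccK$ that of finite simplicial complexes. A set of vertices is identified with the subgraph it induces, $N(v)$ and $N[v]$ are the open and closed neighborhoods, and $\omega(G)$ is the clique number. A \emph{morphism} sends adjacent vertices to adjacent or equal vertices, so it is the same thing as a simplicial map of flag complexes. It is \emph{strict} if adjacent vertices have distinct images.

A vertex $v$ is \emph{dominated} by $w\neq v$ if $N[v]\subseteq N[w]$. The corresponding \emph{fold} sends $v$ to $w$ and fixes the other vertices. We say that $W$ \emph{dismantles onto} $G$, and write $G\dexp W$, if $G$ results from $W$ by successive deletions of dominated vertices. A composite $W\to G$ of corresponding folds is a \emph{folding}. A graph is \emph{dismantlable} if it dismantles onto the one-vertex graph $pt$; every cone is dismantlable. A vertex $v$ is \emph{s-dismantlable} if $N(v)$ is dismantlable, and $W\red H$ stands for a sequence of deletions of such vertices. By \cite[Proposition 2.3]{bfj},
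\begin{equation}\label{GtoK}
W\red H\ \Longrightarrow\ \Delta(W)\searrow\Delta(H),
\end{equation}
where $\searrow$ denotes a collapse.

If $K$ is a regular cell complex, $\Gamma(K)$ is the graph on its nonempty cells in which two cells are adjacent when one is a face of the other. The barycentric subdivision of a graph is $Bd(G)=\Gamma(\Delta(G))$, and $\wh\s$ is its vertex corresponding to the clique $\s$. For simple-homotopy theory we refer to \cite{cohen}.

\section{One-sided s-homotopy in $\ccG$}\label{sec1}

\subsection{Definitions}

\begin{definition}
A graph $W$ \emph{realizes} the morphism $f:H\to G$ if it contains induced copies of $G$ and $H$ such that
$$G\dexp W\red H$$
and $f$ is the restriction of a folding $W\to G$. The \emph{cost} $c(f)$ is the least value of $\omega(W)$ for such a graph, and is $\infty$ if there is none.
\end{definition}

A sequence of graphs $G=X_0,X_1,\ldots,X_k=H$ is \emph{one-sided} if each step adds a dominated vertex or deletes an s-dismantlable vertex. Each step comes with a morphism $X_{i+1}\to X_i$, a fold or an inclusion, and we say that the sequence \emph{induces} their composite $H\to G$. The \emph{cost} of the sequence is $\max_i\omega(X_i)$.

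The next lemma uses the switching argument of \cite[Lemma 1.4]{bfj}.

\begin{lemma}\label{switch}
We have $c(f)\leq m$ if, and only if, $f$ is induced by a one-sided sequence of cost at most $m$. In particular, $c(f\circ g)\leq\max(c(f),c(g))$.
\end{lemma}

\begin{proof}
A realization is a one-sided sequence. Conversely, given a sequence, use a new name for each added vertex and put $W=\bigcup X_i$. The older neighbors of an added vertex in $W$ are those it had when it was added. Hence $W$ dismantles onto $G$ in the reverse order of the additions, by a folding which extends $f$. Moreover, every clique of $W$ is present when its youngest vertex appears, so $\omega(W)\leq m$. Finally, a vertex is not adjacent to any vertex added after its deletion. So the deletions can be performed in $W$, in the same order and with the same neighborhoods.
\end{proof}

\subsection{Partial subdivision}

Let $X$ be a graph whose vertices are totally ordered. For a nonempty clique $\s$, put
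$$T(\s)=\{x\leq\min\s\ :\ \s\cup x\ \text{is a clique}\}.$$
This is a cone on $\min\s$, and $\s\subseteq\tau$ implies $T(\tau)\subseteq T(\s)$. If $\s_1\subsetneq\cdots\subsetneq\s_k$ are nonempty cliques and $A\subseteq T(\s_k)$ is a clique, then $A\cup\s_k$ is a clique and $|A\cap\s_k|\leq1$. Therefore
\begin{equation}\label{count}
k+|\s_1|+|A|\ \leq\ |\s_k|+1+|A|\ \leq\ \omega(X)+2,
\end{equation}
and the last bound drops to $\omega(X)+1$ if $A=\emptyset$.

For $B\subseteq V(X)$, let $X_B$ be the disjoint union of $X\setminus B$ and $Bd(B)$, with an edge between $x\notin B$ and $\wh\s$ whenever $\s\subseteq N(x)$. The following is a relative form of the proof of \cite[Proposition 2.9]{bfj}.

\begin{lemma}\label{subdiv}
There is a one-sided sequence from $X$ to $X_B$, of cost at most $\omega(X)+1$, which deletes no vertex of $X\setminus B$.
\end{lemma}

\begin{proof}
Order $V(X)$ so that $B$ comes last. For the nonempty cliques $\s\subseteq B$, by increasing size, add $\wh\s$ adjacent to $T(\s)$ and to the $\wh\tau$ with $\tau\subsetneq\s$. It is dominated by $\min\s$. By (\ref{count}), the clique number stays at most $\omega(X)+1$.

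Now delete the vertices $x\in B$ in decreasing order. When we reach $x$, the graph $N(x)$ consists of the neighbors $x'<x$ of $x$ in $X$ and of the $\wh\s$ with $x\in T(\s)$. In $N(x)$, remove the $\wh\s$ with $x\notin\s$, by decreasing size. Each is dominated by $\wh{\s\cup x}$, since its remaining neighbors are vertices of $T(\s\cup x)$ and vertices $\wh\tau$ with $\tau\subset\s$ or $\tau\supseteq\s\cup x$. What is left is a cone on $\wh x$. So $x$ is s-dismantlable, and the final graph is $X_B$.
\end{proof}

\subsection{Mapping cylinders}

Let $f:H\to G$ be a morphism with $\omega(G)\leq a$ and $\omega(H)\leq b$. Order $V(H)$ and define $T(\s)$ in $H$. We use two graphs:
\begin{itemize}
\item $M(f)$ is the disjoint union of $G$ and $Bd(H)$, with each $\wh\s$ joined to the vertices of $f(\s)$;
\item $\Cyl(f)$ is the disjoint union of $M(f)$ and $H$, with each $\wh\s$ joined to the vertices of $T(\s)$.
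\end{itemize}
The graph $M(f)$ dismantles onto $G$: fold $\wh\s$ onto $f(\min\s)$, by increasing size of $\s$. A clique of $\Cyl(f)$ which meets $Bd(H)$ consists of a chain $\s_1\subsetneq\cdots\subsetneq\s_k$ and of a subset of either $f(\s_1)$ or $T(\s_k)$. By (\ref{count}), it has at most $b+1$ vertices. Thus
\begin{equation}\label{thin}
\omega(\Cyl(f))\leq\max(a,b+1).
\end{equation}

\begin{proposition}\label{cyl}
There is a one-sided sequence from $G$ to $\Cyl(f)$ whose induced morphism restricts to $f$ on $H$ and whose cost is at most
\begin{enumerate}
\item $\max(a+b,\,b+2)$ in general;
\item $\max(a+1,\,b+3)$ if $f$ is strict.
\end{enumerate}
\end{proposition}

\begin{proof}
We first build $\Cyl(f)$ with some extra edges, and then remove them.

1. For $h\in H$, put $F(h)=\{f(h'):h'\in N_H[h],\ h'\geq h\}$. Let $X$ be $\Cyl(f)$ with each $h$ joined to $F(h)$. We obtain $X$ from $G$ by adding the vertices $h$ in increasing order, and then the $\wh\s$ by increasing size. When they are added, $h$ is dominated by $f(h)$ and $\wh\s$ by $\min\s$. A clique of $X$ has at most $a+b$ vertices if it misses $Bd(H)$, and at most $b+2$ otherwise, by (\ref{count}).

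We treat the vertices $h\in H$ in decreasing order. Add a vertex $h^*$ adjacent to $N[h]\setminus V(G)$. It is dominated by $h$, and its cliques have at most $b+2$ vertices. Then $N(h)$ can be dismantled as follows.
\begin{enumerate}
\item[(i)] Remove the neighbors $h'>h$ of $h$ in $H$. They no longer have neighbors in $G$, so they are dominated by $h^*$.
\item[(ii)] Remove the $\wh\s$ with $h\notin\s$, by decreasing size. Each is dominated by $\wh{\s\cup h}$, as in Lemma \ref{subdiv}; the only other possible neighbors are $h^*$ and the vertices of $f(\s)\subseteq f(\s\cup h)$.
\item[(iii)] Remove the vertices of $F(h)\setminus f(h)$. They are not adjacent to $h^*$, while $f(h)$ is adjacent to all other remaining vertices except $h^*$. So they are dominated by $f(h)$.
\end{enumerate}
What is left is a cone on $\wh h$. We delete $h$ and rename $h^*$ as $h$. This removes the extra edges at $h$, and we end with $\Cyl(f)$. The induced morphism sends $h^*$ to $h$ and then to $f(h)$.

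2. Now put $F(h)=\{f(h'):h'\in N_H(h),\ h'>h\}$, so that $f(h)\notin F(h)$. Let $X$ be $\Cyl(f)$ with both $h$ and $\wh h$ joined to $F(h)$. Starting from $G$, and for $h$ increasing, add $\wh h$, dominated by $f(h)$, and then $h$, dominated by $\wh h$. Next add the $\wh\s$ with $|\s|\geq2$, by decreasing size; each is dominated by $f(\max\s)$.

A clique of $X$ contains at most one vertex of the form $\wh h$. If the rest of the clique meets $Bd(H)$, it has at most $b+2$ vertices by (\ref{count}). Otherwise ${\rm id}_G\cup f$ maps it injectively to a clique of $G$. Hence $\omega(X)\leq\max(a+1,b+3)$.

For $h$ decreasing, we first replace $h$ as above. Steps (i) and (ii) already leave a cone on $\wh h$. We then add a vertex $u$ adjacent to $N[\wh h]\setminus F(h)$. It is dominated by $\wh h$, and its cliques have at most $b+3$ vertices by (\ref{count}). In $N(\wh h)$, the vertex $f(h)$ is adjacent to all other vertices except $h$ and $u$, and these two have no neighbor in $F(h)$. So the vertices of $F(h)$ are dominated by $f(h)$, and their removal leaves a cone on $u$. We delete $\wh h$ and rename $u$ as $\wh h$. Again we end with $\Cyl(f)$, and the induced morphism extends $f$.
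\end{proof}

\section{Relation with simple-homotopy equivalences in $\ccK$}\label{sec2}

\subsection{From $\ccK$ to $\ccG$}

We use the following theorem of Wall (\cite[Theorem 1]{wall}; see also \cite[\S 2]{hm}). Wall works with CW complexes. As is customary, we take the statement in the simplicial setting of Whitehead (\cite{whitehead}; compare \cite{wright,brs}), and apply it to each connected component.

\begin{theorem}[Wall]\label{wall}
Let $n\geq3$, and let $K,K'\in\ccK$ have dimension at most $n$. Suppose that some simple-homotopy equivalence $K'\to K$ is the identity on a common subcomplex $L$. Then one can go from $K$ to $K'$ by elementary expansions and collapses, through complexes of dimension at most $n+1$, without removing any simplex of $L$.
\end{theorem}

Call \emph{generalized simplicial complex} a finite regular cell complex whose closed cells are simplices; distinct cells may have the same vertices. In a deformation from $K$ to $K'$, let us skip the collapses and attach two new cells at each expansion. We get a generalized simplicial complex $Z$, of the same dimension as the deformation, with $Z\searrow K$. Since no cell is attached to a cell removed earlier, we also have $Z\searrow K'$.

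We put $I=[0,1]$. The first assertion below extends \cite[Proposition 2.6]{bfj}.

\begin{lemma}\label{cells}
Let $Q$ be a polytopal complex whose cells are products of simplices, and let $A$ be a subcomplex.
\begin{enumerate}
\item If $Q\searrow A$, then $\Gamma(Q)\red\Gamma(A)$.
\item $\Gamma(Q\times0)\dexp\Gamma(Q\times0\cup A\times I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a standard fact. If $\varphi$ is an idempotent order-preserving self-map of a finite poset and $\varphi\geq{\rm id}$, then the comparability graph dismantles onto the image of $\varphi$. Indeed, a maximal non-fixed element $x$ is dominated by $\varphi(x)$. The same holds if $\varphi\leq{\rm id}$.

1. An elementary collapse removes cells $\s\times R$ and $\tau\times R$, where $\s$ is a simplex and $\tau=\s\setminus v$. The second cell is dominated by the first. After its deletion, the neighborhood of $\s\times R$ consists of the other proper faces $\alpha\times\beta$. The maps $\alpha\times\beta\mapsto(\alpha\cup v)\times\beta$ and then $\alpha\times\beta\mapsto v\times\beta$ dismantle it onto a cone on $v\times R$.

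2. Use $\rho\times1\mapsto\rho\times I$ and then $\rho\times I\mapsto\rho\times0$, the other cells being fixed.
\end{proof}

\begin{proposition}\label{prisms}
Let $L\subseteq K$ be in $\ccK$, and let $Z\supseteq K$ be a generalized simplicial complex with $Z\searrow K$ and $Z\searrow L$. Then there is a graph $W$ such that $\Gamma(K)\dexp W\red\Gamma(L)$ and $\omega(W)\leq\dim Z+1$, where $\Gamma(L)$ is the given subgraph of $\Gamma(K)$.
\end{proposition}

\begin{proof}
Let $K=Z_0\subset\cdots\subset Z_m=Z$ be elementary expansions. We construct complexes $Q_j\subseteq K\times I^j$, and an order-preserving map $\lambda$ from the cells of $Q_j$ to those of $Z_j$ with $\dim e\leq\dim\lambda(e)$. For a subcomplex $A$ of $Z_j$, we write $A^*=\lambda^{-1}(A)$, and $\bar\rho$ is the complex of faces of a cell $\rho$. We require
\begin{equation}\label{star}
\bar\rho^{\,*}\searrow(\bar\rho\setminus\{\rho,\rho'\})^*\quad\text{for every cell $\rho$ of $Z_j$ and every nonempty facet $\rho'$ of $\rho$.}
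\end{equation}
As $\lambda$ preserves the order, (\ref{star}) implies that $A^*\searrow A'^*$ whenever $A\searrow A'$.

Take $Q_0=K$ and $\lambda={\rm id}$. Suppose that $Z_{j+1}=Z_j\cup\{\s,\tau\}$ with $\tau=\s\setminus v$, and put $\Lambda=\bar\s\setminus\{\s,\tau\}$. Define
$$Q_{j+1}=Q_j\times0\ \cup\ \Lambda^*\times I,$$
where $Q_j\times0$ is identified with $Q_j$. For $e\in\Lambda^*$, put $\lambda(e\times1)=\tau$. Put $\lambda(e\times I)=\tau$ if $e\in(\partial\tau)^*$, and $\lambda(e\times I)=\s$ otherwise. The conditions on order and dimension hold, and
$$\bar\s^*=\Lambda^*\times I,\qquad\bar\tau^*=\Lambda^*\times1\ \cup\ (\partial\tau)^*\times I.$$

We have to check (\ref{star}) for $\s$ and $\tau$. For complexes $B'\subseteq B$ and $\varepsilon\in\{0,1\}$, we always have $B\times I\searrow B\times\varepsilon\cup B'\times I$. If $B\searrow B'$, we also have $B\times I\searrow B\times\{0,1\}\cup B'\times I$. The first rule gives $\bar\s^*\searrow\Lambda^*\times0$, which is (\ref{star}) for $(\s,\tau)$.

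Let $w\in\tau$, $\pi=\tau\setminus w$ and $\Lambda'=\Lambda\setminus\{\pi\cup v\}$. Removing the pairs $(\alpha\cup\{v,w\},\alpha\cup v)$ with $\alpha\subsetneq\pi$, by decreasing dimension, gives $\Lambda'\searrow\partial\tau$. By induction $\Lambda'^*\searrow(\partial\tau)^*$, and so
$$\bar\s^*\ \searrow\ \Lambda^*\times1\cup\Lambda'^*\times I\ \searrow\ \Lambda^*\times1\cup\Lambda'^*\times0\cup(\partial\tau)^*\times I.$$
This is (\ref{star}) for $(\s,\s\setminus w)$. If $\pi\neq\emptyset$, put $\Theta=\partial\tau\setminus\{\pi\}$. Removing $(\pi\cup v,\pi)$ and then the same pairs gives $\Lambda\searrow\Theta$. Hence
$$\bar\tau^*\ \searrow\ \Lambda^*\times1\cup\Theta^*\times I\ \searrow\ \Theta^*\times I\ \searrow\ \Theta^*\times0,$$
which is (\ref{star}) for $(\tau,\pi)$.

In the end, $\dim Q_m\leq\dim Z$ and $Q_m=Z^*\searrow L^*=L$. By Lemma \ref{cells}, the graph $W=\Gamma(Q_m)$ has the required properties.
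\end{proof}

\subsection{Correspondence of morphisms}

\begin{proposition}\label{back}
Let $f:H\to G$ induce a simple-homotopy equivalence, with $\omega(G)\leq a$ and $\omega(H)\leq b$. Then the inclusion $H\to\Cyl(f)$ has cost at most $\max(a+1,b+2,5)$.
\end{proposition}

\begin{proof}
Put $K=\Delta(M(f))$ and $L=\Delta(Bd(H))$. The folding $M(f)\to G$ is a simple-homotopy equivalence by (\ref{GtoK}). Its restriction to $Bd(H)$ is the composite of $f$ with $\wh\s\mapsto\min\s$, a simplicial approximation of the identity. So the inclusion $L\subseteq K$ is a simple-homotopy equivalence. Let $n=\max(a-1,b,3)$; by (\ref{thin}), $\dim K\leq n$. Theorem \ref{wall}, with $K'=L$, and Proposition \ref{prisms} give
\begin{equation}\label{middle}
\Gamma(K)\dexp W\red\Gamma(L),\qquad\omega(W)\leq n+2.
\end{equation}

Apply Lemma \ref{subdiv} to $X=\Cyl(f)$ and $B=M(f)$, at cost at most $n+2$. The graph $X_B$ consists of $H$, of $\Gamma(K)$, and of edges between $H$ and $\Gamma(L)$. The vertices added or deleted in (\ref{middle}) lie outside $\Gamma(L)$, so the same moves can be performed starting from $X_B$. They leave the subgraph induced by $H$ and $\Gamma(L)$.

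A vertex $x$ of $\Gamma(L)$ is a chain of cliques of $H$. If $\s_x$ is its largest member, then its neighbors in $H$ form the set $T(\s_x)$. Delete these vertices by decreasing size of $\s_x$. When we reach $x$, each remaining neighbor $y\in\Gamma(L)$ satisfies $\s_y\subseteq\s_x$, so $x$ is dominated by $\min\s_x$. We arrive at $H$ without deleting any of its vertices, and Lemma \ref{switch} concludes.
\end{proof}

\begin{theorem}\label{main}
A morphism $f:H\to G$ induces a simple-homotopy equivalence $\Delta(H)\to\Delta(G)$ if, and only if, it is realized by a graph $W$:
$$G\dexp W\red H.$$
In that case, if $\omega(G)\leq a$ and $\omega(H)\leq b$, one can choose $W$ with
$$\omega(W)\leq\begin{cases}\max(a,2)+b&\text{if }b\geq3,\\ \max(a,4)+1&\text{if }b\leq2.\end{cases}$$
\end{theorem}

\begin{proof}
If $W$ realizes $f$, the inclusion $H\to W$ and the folding $W\to G$ are simple-homotopy equivalences by (\ref{GtoK}), and so is $f$.

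Conversely, Propositions \ref{cyl} and \ref{back} give
\begin{equation}\label{two}
c(f)\leq\max(a+b,b+2,5),\qquad\text{and}\quad c(f)\leq\max(a+1,b+3,5)\ \text{ if $f$ is strict.}
\end{equation}
The first bound proves the theorem for $b\geq3$.

Let $b\leq2$. Then $\Delta(H)$ has dimension at most $1$, so no cycle of $H$ has a null-homotopic image in $\Delta(G)$. The edges which $f$ sends to vertices therefore form a forest. Contracting them gives a factorization of $f$ into simple-homotopy equivalences $p:H\to\bar H$ and $\bar f:\bar H\to G$. The multigraph $\bar H$ has no cycle of length $1$, $2$ or $3$, because the image of such a cycle would lie in a clique. So $\bar H$ is a triangle-free graph, and $\bar f$ is strict. By (\ref{two}), $c(p)\leq5$ and $c(\bar f)\leq\max(a+1,5)$. We conclude by Lemma \ref{switch}.
\end{proof}

\begin{corollary}\label{cor}
Let $G,H\in\ccG$.
\begin{enumerate}
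\item $\Delta(G)$ and $\Delta(H)$ have the same simple-homotopy type if, and only if, $G\dexp W\red Bd^k(H)$ for some graph $W$ and some $k\geq0$.
\item $\Delta(G)$ is contractible if, and only if, $G\dexp W\red pt$ for some graph $W$. One can take $\omega(W)\leq\max(\omega(G),4)+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A simple-homotopy equivalence $|\Delta(H)|\to|\Delta(G)|$ has a simplicial approximation $Bd^k(H)\to G$, and every map between contractible finite complexes is a simple-homotopy equivalence (\cite{cohen}). So Theorem \ref{main} gives $W$ in both cases. The converses follow from (\ref{GtoK}) and Lemma \ref{subdiv}.
\end{proof}

Assertion 2 answers the question of \cite{fj}. Assertion 1, together with Lemma \ref{subdiv}, gives back the theorem of \cite{bfj}. The subdivision cannot be omitted, since every morphism $C_4\to C_5$ is null-homotopic.

\section{Relation with strong products}\label{sec3}

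In the strong product $X\boxtimes Y$, we have $N[(x,y)]=N[x]\times N[y]$. Let $P$ be the path on $\{-1,0,1\}$ with middle vertex $0$, and let $P^q$ be its $q$-th strong power. Following \cite{bp}, an edge $uv$ is \emph{dominated} by $w$ if $N(u)\cap N(v)$ is a cone on $w$. Two vertices are \emph{twins} if they have the same closed neighborhood, and a \emph{leaf} is a vertex of degree $1$.

\begin{theorem}\label{products}
For a morphism $f:H\to G$, the following are equivalent.
\begin{enumerate}
\item $f$ induces a simple-homotopy equivalence.
\item For all large $q$, deletions of dominated edges and of leaves reduce $G\boxtimes K_q$ to a copy of $H$ on which the projection to $G$ is $f$.
\item For all large $q$, we have $G\boxtimes P^q\red H$ for a copy of $H$ on which the projection to $G$ is $f$.
\end{enumerate}
In 2 and 3, it is equivalent to ask for a single value of $q$.
\end{theorem}

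\begin{proof}
$1\Rightarrow2$. Let $W$ realize $f$. A vertex $y$ dominated by $x$ can be created as a twin of $x$, whose unwanted edges are then deleted; they are all dominated by $x$. Also, the deletion of an edge $uv$ dominated by $w$ can be postponed until after the addition of a twin $z'$ of a vertex $z$. Indeed $uv$ is still dominated by $w$, and if $z=u$ (or symmetrically $z=v$) we next delete $z'v$, which is dominated by $w$ as well.

Thus $W$ is obtained, by deleting dominated edges, from a graph $W^+$ built from $G$ by adding twins. For large $q$, the graph $G\boxtimes K_q$ dismantles onto $W^+$, and the projection agrees with the folding of $W$. It remains to decompose the deletion of an s-dismantlable vertex $v$. If $u$ is dominated in $N(v)$, then the edge $uv$ is dominated. So a dismantling of $N(v)$ turns $v$ into a leaf by deletions of dominated edges.

$2\Rightarrow3$. If 2 holds for one value of $q$, we can go from $G$ to $H$ by steps $X\rightsquigarrow X'$ which add a twin, delete a leaf or delete a dominated edge. We claim that $X\boxtimes P\red X'$ for each step, compatibly with the projection to $X$. Identify $X$ with $X\times0$, and write $x^{\pm}=(x,\pm1)$. As $x^\pm$ is dominated by $x$, we may delete any set of these vertices. This settles the first two cases and shows that $X\boxtimes P\red X$.

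For a dominated edge $uv$, keep only $X\cup\{u^+,v^-\}$. In $N(u)$, the vertex $v^-$ is dominated by $v$, and the rest is a cone on $u^+$; so we delete $u$. In $N(v)$, the neighborhood of $u^+$ is now the cone $N_X(u)\cap N_X(v)$, and the rest is a cone on $v^-$; so we delete $v$. What remains is a copy of $X\setminus uv$, which proves the claim.

Finally, $X\red X\setminus x$ implies $X\boxtimes P\red(X\setminus x)\boxtimes P$. Indeed, once $x^\pm$ are deleted, the neighborhood of $x$ is $N_X(x)\boxtimes P$, which dismantles onto $N_X(x)$. By induction, 3 holds whenever $q$ is at least the number of steps.

$3\Rightarrow1$. The projection $G\boxtimes P^q\to G$ is a folding, so Theorem \ref{main} applies.
\end{proof}

Deletions of leaves can be postponed to the end, because their edges lie in no triangle. So $\Delta(G)$ is contractible if, and only if, some $G\boxtimes K_q$ can be reduced to a spanning tree by deleting dominated edges.

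\section{The optimal clique number}\label{sec4}

\begin{definition}
Let $\kappa(a,b)$ be the least integer $m$ with the following property: if $\omega(G)\leq a$, $\omega(H)\leq b$ and $G\dexp W\red H$ for some $W$, then this holds for some $W$ with $\omega(W)\leq m$.
\end{definition}

Theorem \ref{main} gives upper bounds for $\kappa$. Since the definition prescribes no morphism, the lower bounds below hold even if one is free to choose $f$.

\subsection{Dunce hats}

\begin{lemma}\label{dunce}
For $b\geq3$, there is a graph $D=D_b$ with a partition $V(D)=U\sqcup Y_1\sqcup Y_2\sqcup Y_3$ such that:
\begin{enumerate}
\item $\Delta(D)$ is contractible, and all maximal cliques have $b$ vertices;
\item a $(b-1)$-clique not contained in $U$ lies in exactly two $b$-cliques;
\item a $(b-1)$-clique contained in $U$ lies in exactly three $b$-cliques, whose additional vertices belong to $Y_1$, $Y_2$ and $Y_3$ respectively;
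\item if $v\in D$ and $w\neq v$, some $b$-clique contains $v$ and not $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate the dunce hat so that its singular circle is a full subcomplex. Each edge of the circle lies in three triangles, which we label $1,2,3$; no triangle is labelled twice. The other edges lie in two triangles. Let $D_3$ be the graph of the barycentric subdivision, and let $U$ be its set of vertices on the circle. Put the barycenters of the triangles labelled $i$ in $Y_i$, and all remaining vertices in $Y_1$. Then 1--3 hold. They persist when we define $D_{b+1}$ as the suspension of $D_b$, with the two new vertices in $U$. For 4, take a $b$-clique $\s\ni v$; if $w\in\s$, replace $\s$ by another $b$-clique containing $\s\setminus w$.
\end{proof}

\subsection{Construction of the examples}

Fix $a\geq1$ and $b\geq3$. We define a graph $J$ containing $D=D_b$. If $a=1$, then $J=D$. If $a\geq2$, then $V(J)=V(D)\sqcup B_2\sqcup\cdots\sqcup B_a$, as follows. For each $i$, every vertex of $D$ receives its own leaf in $B_i$. For each $i<j$, there is one further isolated edge with one end in $B_i$ and the other in $B_j$.

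Let $V$ be a set colored with $a$ colors. A \emph{history} is a sequence of partitions of $V$ which starts with the singletons, ends with the color classes, and merges two classes at each step. A copy of $J$ with vertices in $V$ is \emph{good} for a history if some partition of this history has the following property.
\begin{itemize}
\item For $a=1$: the set $U$ lies in one class, and the other vertices of $D$ lie in pairwise distinct further classes.
\item For $a\geq2$: the vertices of $D$ have the same color and lie in pairwise distinct classes, each $B_i$ lies in one class, and the colors of $D,B_2,\ldots,B_a$ are distinct.
\end{itemize}

The next proof follows the method of Ne\v set\v ril and R\"odl (\cite{nr}).

\begin{lemma}\label{ramsey}
There is a graph $H_0$ on an $a$-colored set $V$ such that $\omega(H_0)=b$, $\Delta(H_0)$ is homotopy equivalent to a connected complex of dimension at most $1$, and $H_0$ contains a good copy of $J$ for every history.
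\end{lemma}

\begin{proof}
Put $k=|V(J)|$ and $R=2k^2$. Let $V$ have $N$ elements of each color. A \emph{block} is a subset with $R$ elements of each color.

For every block $e$ and every history, some injection $V(J)\to e$ is good. Indeed, call a class \emph{large} if it contains at least $k$ points of $e$. If $a=1$, take the first partition with a large class. All its classes have fewer than $2k$ points in $e$, so more than $k$ classes meet $e$, and we can place $D$ as required. If $a\geq2$, take the first partition in which $a-1$ colors have a large class, and place the sets $B_i$ in these classes. The last color has no large class, so more than $k$ of its classes meet $e$, and we place $D$ there.

Choose $m=\lceil N^{5/4}\rceil$ blocks independently and uniformly. The expected number of pairs of blocks sharing two points is $O(m^2/N^2)$. The expected number of triples of blocks containing respectively $\{x,y\}$, $\{y,z\}$, $\{z,x\}$, for some distinct $x,y,z$, is $O(m^3/N^3)$. Both are $o(m)$. For large $N$, after deleting one block from each such pair or triple, we can therefore obtain at least $m/2$ blocks with no such configuration.

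Place a copy of $J$ in each of these blocks by independent uniform injections. For a given history, the probability that no copy is good is at most $(1-(aR)^{-k})^{m/2}$. There are at most $(aN)^{2aN}$ histories. So, for large $N$, some placement has a good copy for every history.

By the choice of the blocks, every clique with at least two vertices in the union of the copies lies in exactly one copy. So the clique number is $b$. Each component of $\Delta(J)$ is contractible, hence deformation retracts onto a spanning tree, and these retractions fit together. Finally, join the components of the union by bridges.
\end{proof}

Let $G_1=pt$. For $a\geq2$, let $G_a$ be the complete graph on the $a$ colors, with two $4$-cycles attached at each vertex. We call these $2a$ cycles \emph{petals}. Then $\omega(G_a)=a$, and $\Delta(G_a)$ has the homotopy type of a wedge of circles.

\begin{lemma}\label{example}
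There is a graph $H\supseteq H_0$ with $\omega(H)=b$ such that:
\begin{enumerate}
\item some morphism $f:H\to G_a$ induces a simple-homotopy equivalence;
\item if a morphism $g:H\to G_a$ induces a homotopy equivalence, the nonempty fibers of $g|_V$ are the color classes.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $a=1$, put $H_1=H_0$. Otherwise, obtain $H_1$ by attaching two new $4$-cycles at each $v\in V$. Let $f:H_1\to G_a$ send each $v$ to its color and, if $a\geq2$, its two cycles isomorphically onto the two petals at $f(v)$. Then $f$ induces a surjection between free fundamental groups. By a theorem of Nielsen (\cite[Chapter I, \S 2]{ls}), the first group has a basis of which one part is sent bijectively to a basis, and the other part to $1$.

Represent each element of this other part by a morphism $\gamma:C_\ell\to H_1$ with $\ell\geq4$. Enlarge $H_1$ to $M(\gamma)$ and extend $f$ by the folding. The new induced cycle $Bd(C_\ell)$ is homotopic to $\gamma$, so its image is null-homotopic. By relative simplicial approximation (\cite{zeeman}), $f$ extends simplicially over a triangulated disc glued along this cycle. Subdivide barycentrically the simplices of the disc which are not in its boundary, and send each barycenter to the image of a vertex of its simplex. The disc is then a flag complex with induced boundary, and $f$ is still a morphism.

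Let $H$ be the result of all these attachments. The new cliques have at most $3\leq b$ vertices. Up to homotopy, we have attached $2$-cells to a wedge of circles along part of a basis, so $\Delta(H)$ has the homotopy type of a wedge of circles (a point if $a=1$). As $f$ induces an isomorphism of fundamental groups, it is a homotopy equivalence. It is simple because free groups have trivial Whitehead group (\cite{stallings65}).

2. We may assume $a\geq2$. A closed walk of length at most $4$ in $G_a$ is null-homotopic in $\Delta(G_a)$ unless it runs once around a petal. Distinct petals are not freely homotopic, whatever their orientations. Hence $g$ sends each attached $4$-cycle onto a petal, and two of these cycles have the same image under $g$ exactly when they have the same image under $f$. The two cycles at $v\in V$ thus go to two distinct petals, whose common vertex is $g(v)$. It follows that $g(v)=g(v')$ if, and only if, $f(v)=f(v')$.
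\end{proof}

\subsection{Lower bounds}

\begin{proposition}\label{lower}
Let $H$ be the graph of Lemma \ref{example}. If $G_a\dexp W\red H$, then $\omega(W)\geq\max(a,2)+b$.
\end{proposition}

\begin{proof}
Write the dismantling as $W=W_0,\ldots,W_n=G_a$, where $W_{t+1}=W_t\setminus v_t$ and $v_t$ is dominated by $w_t$ in $W_t$. Let $r_t:W\to W_t$ be the folding. The restriction of $r_n$ to $H$ is a homotopy equivalence. By Lemma \ref{example}, the partitions of $V$ into fibers of the maps $r_t$ form a history, once repetitions are removed. Fix a good copy of $J$ in $H_0$.

\medskip
\noindent\emph{First case: $a\geq2$.} At some time, $r_t$ is injective on $D$ and constant on each $B_i$. Since $r_n$ is constant on $D$, there is a first $s\geq t$ with $v_s\in r_s(D)$, and $r_s$ is still injective on $D$. Let $y_i$ be the vertex $r_s(B_i)$. The $y_i$ are distinct from each other, from $w_s$ and from the vertices of $r_s(D)$, as one sees from their final images in $G_a$. By the definition of $J$, they are adjacent to each other and to all of $r_s(D)$. By Lemma \ref{dunce}, there is a $b$-clique $\s\subseteq r_s(D)$ containing $v_s$ and not $w_s$. As $w_s$ dominates $v_s$, the set $\s\cup\{y_2,\ldots,y_a,w_s\}$ is a clique with $a+b$ vertices.

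\medskip
\noindent\emph{Second case: $a=1$.} We construct a nonempty family $\mathcal C$ of $(b+1)$-cliques of $W$ such that
\begin{equation}\label{nofree}
\text{no $b$-clique outside $\Delta(H)$ lies in exactly one member of $\mathcal C$.}
\end{equation}
This is enough. Indeed, if $\omega(W)\leq b+1$, the members of $\mathcal C$ are maximal simplices, and they all disappear in the collapse $\Delta(W)\searrow\Delta(H)$. The first one to disappear does so with a free facet outside $\Delta(H)$, contrary to (\ref{nofree}).

We use simplicial chains modulo $2$, identified with their supports. Let $z_0$ be the sum of the $b$-cliques of $D$, and put $z_t=(r_t)_*z_0$, so that $z_n=0$. For a clique $\s$ of $W_t$, put $\Pi_t\s=\s\cup w_t$ if $v_t\in\s$ and $w_t\notin\s$, and $\Pi_t\s=0$ otherwise. This is the usual chain homotopy between the identity and the fold. With $\mathcal C_t=\Pi_tz_t$, we get
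\begin{equation}\label{chain}
\partial\mathcal C_t+z_t+z_{t+1}=\Pi_t\partial z_t.
\end{equation}
The families $\mathcal C_t$ are disjoint, because the members of $\mathcal C_t$ contain $v_t$ and later ones do not. Let $\mathcal C$ be their union. It is nonempty: at the first $t$ with $v_t\in D$, we have $z_t=z_0$, and Lemma \ref{dunce}.4 gives $\mathcal C_t\neq\emptyset$.

For a $b$-clique $\beta$, let $\mu_t(\beta)$ be the number of members of $\mathcal C_t$ containing $\beta$, plus $1$ if $\beta\in z_t$, plus $1$ if $\beta\in z_{t+1}$. We claim that $\mu_t(\beta)\neq1$. By (\ref{chain}), this number is even unless $\beta=\alpha\cup w_t$ with $\alpha\in\partial z_t$, $v_t\in\alpha$ and $w_t\notin\alpha$. Suppose that we are in this situation. The chain $\partial z_0$ is the sum of the $(b-1)$-cliques in $U$, so $\alpha$ is the image of an odd number of them. In particular $|r_t(U)|\geq b-1\geq2$. Thus $t$ comes before the partition which makes our copy good, and $r_t$ identifies no vertex of $D\setminus U$ with another vertex of $D$.

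By Lemma \ref{dunce}.3, it follows that for each $i$ the coefficients in $z_t$ of the sets $\alpha\cup r_t(y)$, $y\in Y_i$, have an odd sum. So there are three distinct vertices $x$ with $\alpha\cup x\in z_t$. At least two of them differ from $w_t$, and they give two members of $\mathcal C_t$ containing $\beta$. This proves the claim.

Now suppose that $\beta\notin\Delta(H)$ lies in exactly one member of $\mathcal C$, which belongs to $\mathcal C_t$. For $s\neq t$, the claim shows that $\beta\in z_s$ if, and only if, $\beta\in z_{s+1}$. Since $\beta$ belongs neither to $z_0$ nor to $z_n$, it belongs neither to $z_t$ nor to $z_{t+1}$. Then $\mu_t(\beta)=1$, a contradiction. This proves (\ref{nofree}).
\end{proof}

\begin{theorem}\label{optimal}
We have:
\begin{enumerate}
\item $\kappa(a,b)=\max(a,2)+b$ for all $a\geq1$ and $b\geq3$;
\item $\kappa(a,1)=\kappa(a,2)=a+1$ for $a\geq4$, and $4\leq\kappa(3,1)\leq\kappa(3,2)\leq5$;
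\item $\kappa(1,1)=1$, $\kappa(1,2)=\kappa(2,1)=2$ and $\kappa(2,2)=3$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The upper bound is Theorem \ref{main}. By the same theorem, the pair $(G_a,H)$ of Lemma \ref{example} admits a graph $W$, and Proposition \ref{lower} gives the lower bound.

2. Only the lower bounds remain. For $a\geq3$, take $G=D_a$ and $H=pt$, which admit a graph $W$ by Corollary \ref{cor}. If $\omega(W)=a$, the first $a$-clique of $D_a$ removed in the collapse $\Delta(W)\searrow pt$ has a free facet. This contradicts Lemma \ref{dunce}.

3. In the first three cases the graphs are forests, and it suffices to add or delete leaves. In a triangle-free graph only leaves are s-dismantlable, so the pair $(G,H)=(C_4,C_5)$ shows that $\kappa(2,2)\geq3$.

Conversely, let $f$ be a morphism of triangle-free graphs which is a homotopy equivalence. By \cite{stallings83}, it factors into edge contractions, identifications of two edges with a common end, and an immersion. All the factors are homotopy equivalences, and the intermediate graphs are simple and triangle-free, as in the proof of Theorem \ref{main}. The immersion is then an embedding, whose image is reached by deleting leaves. Every other factor identifies two vertices $z_1,z_2$ to a vertex $z$. To undo it, add $z_1$ and $z_2$ with their own neighbors, and join them to $z$, which dominates them. Then $N(z)$ is a tree, and we delete $z$. The cost is at most $3$.
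\end{proof}

\section{Relation with the Andrews--Curtis conjecture}\label{sec5}

In its geometric form (\cite{wright}), the stable Andrews--Curtis conjecture asserts that every finite contractible simplicial complex of dimension $2$ can be reduced to a point by expansions and collapses through complexes of dimension at most $3$. It is open (see \cite{fm}).

\begin{proposition}
The stable Andrews--Curtis conjecture holds if, and only if, $\kappa(3,1)=4$.
\end{proposition}

\begin{proof}
Suppose that $\kappa(3,1)=4$, and let $K$ be contractible of dimension $2$. By Corollary \ref{cor} and the definition of $\kappa$, we have $\Gamma(K)\dexp W\red pt$ with $\omega(W)\leq4$. By (\ref{GtoK}), the complex $\Delta(W)$, of dimension at most $3$, collapses both to a point and to the barycentric subdivision of $K$. This subdivision is reached from $K$ by stellar subdivisions, each of which is a formal deformation of dimension at most $3$ (\cite{whitehead}).

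Conversely, assume the conjecture, and let $f:H\to G$ be a homotopy equivalence with $\omega(G)\leq3$ and $\omega(H)=1$. In the proof of Proposition \ref{back}, the components of $K$ are contractible of dimension at most $2$, and $L$ consists of one vertex in each. The conjecture gives a generalized simplicial complex $Z$ of dimension at most $3$, with collapsible components, such that $Z\searrow K$. A collapsible complex collapses to a spanning tree, hence to any of its vertices; so $Z\searrow L$. That proof then works with $n=2$ and has cost at most $4$. The cost in Proposition \ref{cyl} is also at most $4$.
\end{proof}

The statement obtained by exchanging the two sides is false, since $\kappa(1,3)=5$ by Theorem \ref{optimal}. The equality $\kappa(3,2)=4$ would imply the conjecture, and we do not know whether it follows from it.

\medskip
\noindent{\bf Question:} \emph{Is $\kappa(3,2)$ equal to $\kappa(3,1)$?}

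\end{document}
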